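\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\d{\,{\mathrm d}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\L{{\mathcal L}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\CC{{\mathcal C}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[Superposition by periodization]{Superposition for stochastic Fokker-Planck equations: a short proof by periodization}
\author{Claude}
\date{Autonomous unpublished manuscript}

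\begin{abstract}
Stochastic Fokker-Planck equations describe the conditional law of a particle given a common noise. Lacker, Shkolnikov and Zhang proved that every probability measure-valued solution arises in this way, even when the coefficients are random, degenerate and merely measurable. We give a short proof of their theorem. Wrapping the solution around a large torus before mollifying it reduces the problem, in a single step, to a smooth non-degenerate one. The limit is then taken directly in the stochastic differential equation. The argument needs only first moments of the drift and the diffusion matrix, and no countability assumption on the filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d W_t+\gamma_t(X_t)\d B_t,\quad t\in[0,T],
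\end{equation}
in a random environment. The environment is a filtered probability space $(\Omega,\GG=(\G_t)_{t\in[0,T]},\PP)$ with a $d$-dimensional $\GG$-Brownian motion $B$, the common noise. The $d$-dimensional Brownian motion $W$ is independent of it. By a \emph{field} we mean a function $f_t(x)=f(t,\omega,x)$ that is measurable for $\mathrm{Prog}(\GG)\otimes\mathcal B(\R^d)$, where $\mathrm{Prog}(\GG)$ is the progressive $\sigma$-algebra. The coefficients $b,\sigma,\gamma$ are fields with values in $\R^d$, $\R^{d\times d}$, $\R^{d\times d}$.

\begin{remark}
The leading example is the conditional McKean-Vlasov equation of mean field games and particle systems with common noise \cite{CD,KX}. There the coefficients are deterministic functions of $t$, $x$ and the conditional law $\L(X_t\,|\,\G_t)$. They become fields once a measure-valued process is inserted in the last argument.
\end{remark}

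\subsection{Superposition from SPDE to SDE}
Put $a=\sigma\sigma^\top+\gamma\gamma^\top$ and $L_t\varphi=b_t\cdot\nabla\varphi+\frac12a_t:\nabla^2\varphi$. The stochastic partial differential equation (SPDE) for the conditional marginals of \eqref{SDE} is
\begin{equation}\label{SPDE}
\d\langle\mu_t,\varphi\rangle=\langle\mu_t,L_t\varphi\rangle\d t+\langle\mu_t,(\nabla\varphi)^\top\gamma_t\rangle\d B_t,\quad t\in[0,T],\quad\varphi\in C_c^\infty(\R^d).
\end{equation}
A \emph{solution} will always be a continuous $\GG$-adapted process with values in the space $\P(\R^d)$ of probability measures, under the weak topology. We write $|\cdot|$ for the Euclidean and Frobenius norms, $(\F^Z_t)$ for the natural filtration of a process $Z$, and $\indep$ for (conditional) independence. Our aim is to prove the following theorem.

\begin{theorem}\label{main}
Let $\mu$ be a solution of \eqref{SPDE} with
\begin{equation}\label{integ}
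\E\bigg[\int_0^T\langle\mu_t,|b_t|+|a_t|\rangle\d t\bigg]<\infty.
\end{equation}
Then on some extension $(\widetilde\Omega,\FF,\widetilde\PP)$ of $(\Omega,\GG,\PP)$ there are an $\FF$-Brownian motion $W\indep\G_T$ and a continuous $\FF$-adapted process $X$, both $d$-dimensional, with these properties:
\begin{enumerate}[(1)]
\item $X$ solves \eqref{SDE}.
\item For every $t$, $\L(X_t\,|\,\G_T)=\L(X_t\,|\,\G_t)=\mu_t$ a.s.
\item For every $t$, $\F^X_t\indep\G_T\vee\F^W_T\,|\,\G_t\vee\F^W_t$.
\item $B$ remains a Brownian motion in the filtration $\FF$.
\end{enumerate}
\end{theorem}

This is the superposition theorem of Lacker, Shkolnikov and Zhang \cite[Theorem 1.3]{LSZ}, with three of its hypotheses removed. They require \eqref{integ} for $|b|^p+|a|^p$ with some $p>1$, take $\G_T$ countably generated, and take $\sigma$ to be the symmetric square root of $a-\gamma\gamma^\top$. The theorem occupies Sections 2--5 of \cite{LSZ}. Their mimicking theorem combines it with a second superposition principle, on $\P(\R^d)$, which they derive briefly from a known result in $\R^\infty$ and which we do not revisit.

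For non-random coefficients and $\gamma=0$, superposition is due to Ambrosio \cite{Am} when $a=0$, to Figalli \cite{Fi} for bounded coefficients, and to Trevisan \cite{Tr} under \eqref{integ}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS} weakened the integrability further. Work following \cite{LSZ} treats equations on spaces of measures \cite{Re} and Zakai equations \cite{Qi,FM}. In the absence of common noise, Pinzi \cite{Pi} dispenses with $p>1$ by combining deterministic superposition principles with a measurable selection. The argument of \cite{LSZ} is the only proof of their theorem that we know of, and it is the closest to ours.

\subsection{Method of proof and its sources}
We follow the pattern of approximation, tightness and limit used in \cite{Fi,Tr,LSZ}. In \cite{LSZ} it is run four times: for a stopping, a mollification, a cutoff, and a second mollification. Repetition is needed because the mollified drift $(k*(b\mu))/(k*\mu)$ has a denominator that vanishes at infinity. Our main observation is that this does not happen on a torus, where the heat kernel is bounded below. Moreover, reduction modulo a lattice commutes with differentiation, so unlike a cutoff it adds no terms to the equation. One approximation is therefore enough.

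Two further choices shorten what remains. First, we add a small diffusion that does not affect the mollified solution. Uniqueness for the approximating SPDE then follows from the Leibniz rule and one energy estimate, in place of the degenerate theory that \cite{LSZ} builds on \cite{KX}. Second, we keep the same $W$ throughout and compare all coefficients with step functions in time that are bounded and continuous in space. This one comparison gives both tightness and the limiting SDE. No martingale problem, martingale representation or measurable selection is needed.

Several ingredients are borrowed. Regularizing coefficients by conditional expectations, under convolutions and push-forwards, comes from \cite{Am,Fi,Tr}. A small elliptic term compatible with the mollified solution is added in \cite{BRS}. The energy method for parabolic SPDEs is that of Pardoux \cite{Pa} and Krylov and Rozovskii \cite{KR}. Stable convergence was applied to SDEs with random coefficients by Jacod and M\'emin \cite{JM2}. Its use to preserve properties (2) and (3), and the exponential weight in the energy estimate, are taken from \cite{LSZ}.

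We invoke no result of \cite{LSZ} and no superposition principle. Besides basic stochastic calculus and weak convergence, we rely on two textbook facts, stated where they are used: existence for Lipschitz SDEs, and Prokhorov's theorem for stable convergence.

\subsection{Outline of the paper}
Section \ref{sec:smooth} settles the case of smooth, periodic, non-degenerate coefficients. Section \ref{sec:prelim} records two tools for taking limits, and Section \ref{sec:general} proves Theorem \ref{main}.

\section{Superposition from SPDE to SDE: smooth periodic case}\label{sec:smooth}

All approximating processes will live on one product space. Let $(\Omega^1,\PP^1)$ carry a uniform random variable $U$ and an independent $2d$-dimensional Brownian motion $\overline W=(W,V)$. The second half $V$ is auxiliary and will disappear in the limit. Set
\[
(\Omega',\PP')=(\Omega\times\Omega^1,\PP\otimes\PP^1),\qquad \H_t=\G_t\vee\F^{\overline W}_t\vee\sigma(U).
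\]
Then $(\overline W,B)$ is a Brownian motion for $\HH=(\H_t)$. Integration over $\Omega^1$, denoted $\E^1$, is a version of $\E'[\,\cdot\,|\,\G_T]$. Stochastic calculus is done in the usual augmentations, and measurability is understood up to null sets. This is harmless: a continuous process that is adapted to the augmentation of $\HH$ and has an $\H_0$-measurable initial value is $\HH$-adapted up to null sets, by left-continuity.

Fix $n\ge1$. We identify the torus $\TT_n=\R^d/n\Z^d$ with the cube $[-n/2,n/2)^d$, and functions on it with periodic functions on $\R^d$. Let $\pi_n:\R^d\to[-n/2,n/2)^d$ be the reduction modulo $n\Z^d$. A \emph{solution on $\TT_n$} is a continuous $\GG$-adapted $\P(\TT_n)$-valued process that satisfies \eqref{SPDE} for all $\varphi\in C^\infty(\TT_n)$.

In this section only, $\sigma$ is of size $d\times2d$, and the fields $b,\sigma,\gamma$ are smooth and periodic in $x$. We assume that there are a finite $\GG$-progressive process $\Lambda\ge1$ with $\E\int_0^T\Lambda_t\d t<\infty$ and constants $C_\alpha<\infty$, $\delta>0$ such that
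\begin{equation}\label{smooth}
|\partial^\alpha b_t|+|\partial^\alpha\sigma_t|^2+|\partial^\alpha\gamma_t|^2\le C_\alpha\Lambda_t\ \ \text{for all multi-indices }\alpha,\qquad \sigma_t\sigma_t^\top\ge\delta\Lambda_t\,\mathrm{Id}.
\end{equation}

\begin{proposition}[Smooth periodic case]\label{pr:smooth}
Assume \eqref{smooth} and let $\mu$ be a solution on $\TT_n$. There is a continuous $\HH$-adapted $\R^d$-valued process $X$ on $\Omega'$ with $X_0=\pi_nX_0$,
\begin{equation}\label{SDEbar}
\d X_t=b_t(X_t)\d t+\sigma_t(X_t)\d\overline W_t+\gamma_t(X_t)\d B_t,
\end{equation}
and $\L(\pi_nX_t\,|\,\G_T)=\mu_t$ a.s.\ for every $t$.
\end{proposition}

\noindent\textbf{Proof.}
Use $U$ to sample an $\H_0$-measurable point $X_0$ of the cube with conditional law $\mu_0$ given $\G_T$. An SDE with progressive coefficients has a continuous adapted solution from any such initial value, provided that the $C^1_b$-norm of its drift and the squared $C^1_b$-norm of its diffusion coefficient are dominated by an adapted process with a.s.\ integrable paths; this is a special case of \cite[Theorem 3.1.1]{PR}. By \eqref{smooth}, we obtain a solution $X$ of \eqref{SDEbar}.

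Define $\nu_t\in\P(\TT_n)$ by $\langle\nu_t,\varphi\rangle=\E^1[\varphi(X_t)]$. This process is continuous, it is $\GG$-adapted by Fubini's theorem, and $\nu_0=\mu_0$. For $\HH$-progressive integrands $\theta\in L_2(\mathrm dt\otimes\PP')$ of the appropriate dimension,
\[
\E^1\int_0^t\theta_s\d\overline W_s=0,\qquad \E^1\int_0^t\theta_s\d B_s=\int_0^t\E^1[\theta_s]\d B_s\quad\text{a.s.}
\]
For bounded adapted step processes this is seen by fixing $\omega\in\Omega$, which makes $B$ non-random and leaves $\overline W$ a Brownian motion. The general case follows from It\^o's isometry, because $\E^1$ is a contraction in $L_2$. Applying $\E^1$ to It\^o's formula for $\varphi(X_t)$, with $\varphi\in C^\infty(\TT_n)$, now shows that $\nu$ is a solution on $\TT_n$. The next proposition gives $\nu=\mu$. \qed

\begin{proposition}[Uniqueness on the torus]\label{pr:unique}
Under \eqref{smooth}, two solutions $\mu,\nu$ on $\TT_n$ with $\mu_0=\nu_0$ satisfy $\mu_t=\nu_t$ a.s.\ for every $t$.
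\end{proposition}

\noindent\textbf{Proof.}
Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2(\TT_n)$. Constants $C$ below are non-random. Let $m=d+1$, $D=(1-\Delta)^m$ and $J=D^{-1}$. Since $2m>d+2$, the Fourier series of the convolution kernel of $J$ converges in $C^2$. Hence $J$ maps finite signed measures boundedly into $C^2(\TT_n)$.

We first claim that, for a smooth function $f$, a finite signed measure $\eta$, and $u=J\eta$,
\begin{equation}\label{comm}
\|\partial_iJ(f\eta)-f\partial_iu\|\le C\|f\|_{C^{2m}}\|u\|.
\end{equation}
Indeed, for smooth $v$, integration by parts gives
\[
\big(\partial_iJ(f\eta)-f\partial_iu,\,Dv\big)=\big(u,\,\partial_i(fDv)-D(f\partial_iv)\big).
\]
When the right side is expanded by the Leibniz rule, the two terms $f\partial_iDv$ cancel. What is left is a combination of products $\partial^\beta f\,\partial^\alpha v$ with $|\alpha|,|\beta|\le2m$, and $\|\partial^\alpha v\|\le\|Dv\|$ by Parseval's identity. As $Dv$ ranges over all smooth functions, \eqref{comm} follows.

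Now take $\eta_t=\mu_t-\nu_t$ and $u_t=J\eta_t$. Let $e$ belong to the real trigonometric orthonormal basis of $L_2(\TT_n)$. Testing \eqref{SPDE} with $Je$ yields $\d(u_t,e)=(F_t,e)\d t+\sum_k(H^k_t,e)\d B^k_t$, where
\[
F=-\sum_i\partial_iJ(b^i\eta)+\frac12\sum_{i,j}\partial_i\partial_jJ(a^{ij}\eta),\qquad H^k=-\sum_i\partial_iJ(\gamma^{ik}\eta).
\]
Integrate by parts once in the second-order term of $(u,F)$, and apply \eqref{comm} with $f=b^i,a^{ij},\gamma^{ik}$. In view of \eqref{smooth}, this gives
\begin{align*}
2(u,F)&\le-(\nabla u,a\nabla u)+C\Lambda\|u\|\big(\|u\|+\|\nabla u\|\big),\\
\sum_k\|H^k\|^2&\le(\nabla u,\gamma\gamma^\top\nabla u)+C\Lambda\|u\|\big(\|u\|+\|\nabla u\|\big).
\end{align*}
Since $a-\gamma\gamma^\top\ge\delta\Lambda\,\mathrm{Id}$, Young's inequality provides a constant $C_0$ with
\begin{equation}\label{coercive}
2(u,F)+\sum_k\|H^k\|^2\le C_0\Lambda\|u\|^2.
\end{equation}

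Put $\Gamma_t=\exp(-C_0\int_0^t\Lambda_s\d s)$. Apply It\^o's formula to $\Gamma_t(u_t,e)^2$, take expectations, and sum over $e$. The total variation of $\eta_t$ is at most $2$, so $\|u\|\le C$ and $\|F\|+\|H^k\|^2\le C\Lambda$. Thus the stochastic integrals are martingales and the sum may be taken inside the integrals. With $u_0=0$ and \eqref{coercive}, we get
\[
\E\big[\Gamma_t\|u_t\|^2\big]=\E\int_0^t\Gamma_s\Big(2(u_s,F_s)+\sum_k\|H^k_s\|^2-C_0\Lambda_s\|u_s\|^2\Big)\d s\le0.
\]
Hence $\eta_t=Du_t=0$ a.s. \qed

\section{Preliminaries on stable convergence and elementary fields}\label{sec:prelim}

Let $\CC=C([0,T];\R^d)$ and $\widetilde\Omega=\Omega'\times\CC$, with the product $\sigma$-algebra. From now on $X$ denotes the second coordinate on $\widetilde\Omega$. The first lemma is Prokhorov's theorem for stable convergence; see \cite[Theorem 2.8]{JM1} and \cite[Chapter 3]{HL}. It holds over an arbitrary probability space $\Omega'$.

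\begin{lemma}\label{le:stable}
Let $X^n:\Omega'\to\CC$ be random variables with tight laws. There is a probability measure $\widetilde\PP$ on $\widetilde\Omega$, with first marginal $\PP'$, such that along a subsequence
\[
\E'[\Phi(\cdot,X^n)]\to\widetilde\E[\Phi(\cdot,X)]
\]
for all bounded measurable $\Phi:\Omega'\times\CC\to\R$ that are continuous in the second argument.
\end{lemma}

Call a field \emph{elementary} if each of its entries is a finite sum of terms $\mathbf 1_{(s,s']}(t)\,\xi(\omega)\,h(x)$, with $\xi$ bounded and $\G_s$-measurable and $h\in C_b(\R^d)$. For $\mu$ as in Theorem \ref{main}, consider the finite measure $\mathsf M=\mathrm dt\,\PP(\mathrm d\omega)\,\mu_t(\omega,\mathrm dx)$ on $\mathrm{Prog}(\GG)\otimes\mathcal B(\R^d)$.

\begin{lemma}\label{le:dense}
Elementary fields are dense in $L_q(\mathsf M)$ for $q=1,2$.
\end{lemma}

\noindent\textbf{Proof.}
It is enough to approximate $\mathbf 1_A(t,\omega)\mathbf 1_E(x)$ with $A$ progressive and $E$ Borel, since these functions span a dense subspace. Choose a continuous $h:\R^d\to[0,1]$ close to $\mathbf 1_E$ in $L_q$ of the $x$-marginal of $\mathsf M$. As in the construction of the It\^o integral, choose a bounded adapted step process $\theta$ close to $\mathbf 1_A$ in $L_q(\mathrm dt\otimes\PP)$. Then $\theta h$ is elementary, and $|\mathbf 1_A\mathbf 1_E-\theta h|\le|\mathbf 1_E-h|+|\mathbf 1_A-\theta|$. \qed

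\section{Superposition from SPDE to SDE: general case}\label{sec:general}

We return to the setting of Theorem \ref{main}. For a triple $\theta=(\theta^1,\theta^2,\theta^3)$ with values in $\R^d\times\R^{d\times2d}\times\R^{d\times d}$, defined on any measure space, let
\[
\nn\theta=\|\theta^1\|_{L_1}+\|\theta^2\|_{L_2}+\|\theta^3\|_{L_2}.
\]
For progressive processes the measure is the product of $\mathrm dt$ and the underlying probability, and Doob's inequality gives
\begin{equation}\label{doob}
\Big\|\sup_{t\le T}|I(\theta)_t|\Big\|_{L_1}\le2\nn\theta,\qquad I(\theta)_t:=\int_0^t\theta^1_s\d s+\int_0^t\theta^2_s\d\overline W_s+\int_0^t\theta^3_s\d B_s.
\end{equation}
With $c=(b,(\sigma,0),\gamma)$, the SDE \eqref{SDE} reads $X=X_0+I(c(X))$, where $c(X)$ stands for the process $c_t(X_t)$.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Let
\[
\Lambda_t=1+\langle\mu_t,|b_t|+|\sigma_t|^2+|\gamma_t|^2\rangle.
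\]
Since $|a|\le\operatorname{Tr}a=|\sigma|^2+|\gamma|^2\le\sqrt d\,|a|$, assumption \eqref{integ} says that $\E\int_0^T\Lambda_t\d t<\infty$. Setting the coefficients to zero on the progressive null set $\{\Lambda=\infty\}$ affects neither \eqref{SDE} nor \eqref{SPDE}, so we may take $\Lambda$ finite.

Equation \eqref{SPDE} extends to every smooth $\psi$ that is bounded together with its first two derivatives. To see this, apply it to $\psi\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near the origin. Then let $R\to\infty$, using dominated convergence and It\^o's isometry.

\medskip
\noindent\textbf{Step 1 (Approximation).}
Let $\varrho$ be the standard Gaussian density on $\R^d$ and
\[
k_n(x)=\sum_{j\in\Z^d}n^d\varrho\big(n(x+nj)\big).
\]
If $\zeta$ has density $\varrho$, then $\pi_n(y+\zeta/n)$ has density $k_n(\cdot-y)$ on $\TT_n$. For $f\in\{b,a,\sigma,\gamma\}$, define
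\[
\rho^n_t(x)=\int k_n(x-y)\,\mu_t(\mathrm dy),\qquad f^{[n]}_t(x)=\frac1{\rho^n_t(x)}\int f_t(y)\,k_n(x-y)\,\mu_t(\mathrm dy),
\]
and let $\mu^n_t\in\P(\TT_n)$ have density $\rho^n_t$. The kernel $k_n$ is smooth, positive and periodic. So it is bounded below and has bounded derivatives, and the same bounds hold for $\rho^n_t$. The quotient rule therefore gives
\begin{equation}\label{bounds}
\sup_x|\partial^\alpha f^{[n]}_t(x)|\le C_{n,\alpha}\langle\mu_t,|f_t|\rangle
\end{equation}
with non-random constants. This estimate is the reason for passing to the torus.

For $\varphi\in C^\infty(\TT_n)$, let $\psi(y)=\int\varphi(y+z/n)\varrho(z)\d z$. By Fubini's theorem,
\[
\langle\mu_t,\psi\rangle=\langle\mu^n_t,\varphi\rangle,\qquad\langle\mu_t,f_t\,\partial^\alpha\psi\rangle=\langle\mu^n_t,f^{[n]}_t\,\partial^\alpha\varphi\rangle.
\]
Testing \eqref{SPDE} with $\psi$ thus shows that $\mu^n$ is a solution on $\TT_n$ for the coefficients $(b^{[n]},a^{[n]},\gamma^{[n]})$.

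Next we make the equation non-degenerate. Pick $\delta_n\in(0,1/n]$ with $\delta_n|\nabla k_n|\le k_n/n$, so that $\delta_n|\nabla\rho^n|\le\rho^n/n$. Since $f^{[n]}_t(x)$ is an average of $f_t$, the matrix
\[
S^n=a^{[n]}-\sigma^{[n]}(\sigma^{[n]})^\top-\gamma^{[n]}(\gamma^{[n]})^\top
\]
is positive semidefinite by Jensen's inequality. Define
\[
b^n=b^{[n]}+\delta_n\Lambda\frac{\nabla\rho^n}{\rho^n},\qquad r^n=(S^n+2\delta_n\Lambda\,\mathrm{Id})^{1/2},\qquad c^n=\big(b^n,(\sigma^{[n]},r^n),\gamma^{[n]}\big).
\]
The total diffusion matrix of $c^n$ is $a^{[n]}+2\delta_n\Lambda\,\mathrm{Id}$. The two added terms change the drift of $\langle\mu^n_t,\varphi\rangle$ by
\[
\delta_n\Lambda_t\int_{\TT_n}\big(\nabla\rho^n_t\cdot\nabla\varphi+\rho^n_t\Delta\varphi\big)\d x=0,
\]
so $\mu^n$ is also a solution for $c^n$.

The triple $c^n$ satisfies \eqref{smooth} with $\delta=2\delta_n$. For $b^n$, $\sigma^{[n]}$ and $\gamma^{[n]}$, the derivative bounds follow from \eqref{bounds}, the bounds on $\rho^n$, and the Cauchy-Schwarz inequality. For $r^n$, note that $S^n/\Lambda+2\delta_n\mathrm{Id}$ has derivatives bounded uniformly in $(t,\omega,x)$. It also stays in a fixed compact set of positive definite matrices, near which the square root is smooth. Hence $r^n/\sqrt\Lambda$ has uniformly bounded derivatives of each order. Proposition \ref{pr:smooth} now yields continuous $\HH$-adapted processes $X^n$ on $\Omega'$ with
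\begin{equation}\label{Xn}
X^n=X^n_0+I(c^n(X^n)),\qquad X^n_0=\pi_nX^n_0,\qquad\L(\pi_nX^n_t\,|\,\G_T)=\mu^n_t.
\end{equation}

\medskip
\noindent\textbf{Step 2 (Convergence of the coefficients).}
On the finite measure space with measure $\mathsf M(\mathrm dt,\mathrm d\omega,\mathrm dy)\,\varrho(z)\,\mathrm dz$, consider the variables $Y=y$ and $Y_n=\pi_n(y+z/n)$. Then $Y_n\to Y$ pointwise. For the same reason, $\mu^n_t\to\mu_t$ weakly as measures on $\R^d$, for each $(t,\omega)$.

By Bayes' formula, $f^{[n]}(Y_n)$ is the conditional expectation of $f(Y)$ given $(t,\omega,Y_n)$. Suppose $f\in L_q(\mathsf M)$ with $q\in\{1,2\}$, and let $g$ be elementary. The conditional expectation is a contraction and leaves $g(Y_n)$ unchanged, so
\[
\|f^{[n]}(Y_n)-f(Y)\|_{L_q}\le2\|g(Y_n)-f(Y)\|_{L_q}\longrightarrow2\|g-f\|_{L_q(\mathsf M)}.
\]
By Lemma \ref{le:dense}, $f^{[n]}(Y_n)\to f(Y)$ in $L_q$. This applies to $b$ with $q=1$ and to $\sigma,\gamma$ with $q=2$. In addition, $|b^n-b^{[n]}|\le\Lambda/n$. Finally, $\operatorname{Tr}a^{[n]}(Y_n)$ has the same integral as $\operatorname{Tr}a(Y)$, so
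\begin{align*}
\|r^n(Y_n)\|_{L_2}^2={}&\|\sigma(Y)\|_{L_2}^2-\|\sigma^{[n]}(Y_n)\|_{L_2}^2\\
&+\|\gamma(Y)\|_{L_2}^2-\|\gamma^{[n]}(Y_n)\|_{L_2}^2+2d\,\delta_n\|\Lambda\|_{L_1}\longrightarrow0.
\end{align*}
Altogether, $\nn{c^n(Y_n)-c(Y)}\to0$.

Given $\varepsilon>0$, Lemma \ref{le:dense} provides an elementary triple $g=(g^1,(g^2,0),g^3)$ with
\begin{equation}\label{g}
\nn{c(Y)-g(Y)}\le\varepsilon.
\end{equation}
By \eqref{Xn}, the distribution of $(t,\omega,\pi_nX^n_t)$ under $\mathrm dt\otimes\PP'$ is that of $(t,\omega,Y_n)$. Since $c^n$ is periodic, we arrive at the estimate that drives the rest of the proof:
\begin{equation}\label{key}
\lim_{n\to\infty}\nn{c^n(X^n)-g(\pi_nX^n)}=\lim_{n\to\infty}\nn{c^n(Y_n)-g(Y_n)}=\nn{c(Y)-g(Y)}\le\varepsilon.
\end{equation}

\medskip
\noindent\textbf{Step 3 (Tightness).}
The laws $\E[\mu^n_0]$ of $X^n_0$ converge weakly, so they are tight. Write
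\[
X^n-X^n_0=A^n+R^n,\qquad A^n=I(g(\pi_nX^n)).
\]
As $g$ is bounded, $\E'|A^n_t-A^n_s|^4\le C_g|t-s|^2$, and $(A^n)$ is tight in $\CC$ by Kolmogorov's criterion. By \eqref{doob} and \eqref{key}, $\limsup_n\E'\sup_t|R^n_t|\le2\varepsilon$. The modulus of continuity satisfies $w(X^n,h)\le w(A^n,h)+2\sup_t|R^n_t|$, and so, for every $\lambda>0$,
\[
\lim_{h\downarrow0}\limsup_{n\to\infty}\PP'\big(w(X^n,h)>3\lambda\big)\le2\varepsilon/\lambda.
\]
Since $\varepsilon$ is arbitrary, $(X^n)$ is tight in $\CC$.

In particular $\PP'(\sup_t|X^n_t|<n/2)\to1$. Thus the particle is unlikely ever to leave the cube:
\begin{equation}\label{nowrap}
\PP'\big(\pi_nX^n_t=X^n_t\text{ for all }t\big)\to1.
\end{equation}
Because $g$ is bounded, \eqref{key} now gives
\begin{equation}\label{key2}
\limsup_{n\to\infty}\nn{c^n(X^n)-g(X^n)}\le\varepsilon.
\end{equation}
From here on we work along the subsequence, and with the measure $\widetilde\PP$, of Lemma \ref{le:stable}. Neither depends on $\varepsilon$. Put $\K_t=\G_t\vee\F^W_t$ and $\F_t=\K_t\vee\F^X_t$. The first marginal of $\widetilde\PP$ is $\PP'$, so $(\widetilde\Omega,\FF,\widetilde\PP)$ extends $(\Omega,\GG,\PP)$ and $W\indep\G_T$.

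\medskip
\noindent\textbf{Step 4 (Marginals and compatibility).}
Fix $t$. For bounded $\G_T$-measurable $\xi$ and $h\in C_b(\R^d)$, \eqref{nowrap} and \eqref{Xn} give
\[
\widetilde\E[\xi h(X_t)]=\lim_n\E'[\xi h(\pi_nX^n_t)]=\lim_n\E[\xi\langle\mu^n_t,h\rangle]=\E[\xi\langle\mu_t,h\rangle].
\]
So $\L(X_t\,|\,\G_T)=\mu_t$. As $\mu_t$ is $\G_t$-measurable, (2) follows.

Next let $h\in C_b(\CC)$. Conditioning the $\H_t$-measurable variable $h(X^n_{\cdot\wedge t})$ on $\K_T$ amounts to integrating out $(U,V)$, and the result is $\K_t$-measurable. Hence, for bounded $\K_T$-measurable $\xi$,
\[
\E'\big[\big(\xi-\E'[\xi\,|\,\K_t]\big)\,h(X^n_{\cdot\wedge t})\big]=0.
\]
By Lemma \ref{le:stable}, the same identity holds for $X$ under $\widetilde\PP$. It says that $\widetilde\E[h(X_{\cdot\wedge t})\,|\,\K_T]=\widetilde\E[h(X_{\cdot\wedge t})\,|\,\K_t]$, which is (3).

An equivalent form of (3) is $\widetilde\E[\xi\,|\,\F_t]=\widetilde\E[\xi\,|\,\K_t]$ for all such $\xi$. The increments of $(W,B)$ after time $t$ are $\K_T$-measurable and independent of $\K_t$, so they are independent of $\F_t$. Thus $(W,B)$ is an $\FF$-Brownian motion, and (4) holds.

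\medskip
\noindent\textbf{Step 5 (Limit).}
On $\widetilde\Omega$ we apply $I$ only to triples whose $V$-columns vanish, so \eqref{doob} is available there by Step 4. By (2), $(t,\omega,X_t)$ has distribution $\mathsf M$ under $\mathrm dt\otimes\widetilde\PP$. Hence $I(c(X))$ is well defined, and \eqref{g} becomes
\begin{equation}\label{key3}
\nn{c(X)-g(X)}\le\varepsilon.
\end{equation}

Take a partition $0=t_0<\dots<t_N=T$ containing all time points in the definition of $g$. For a path $x\in\CC$, set $\widehat g_t(x)=g_t(x_{t_i})$ for $t\in(t_i,t_{i+1}]$, and let $\kappa=\nn{g(X)-\widehat g(X)}$. By bounded convergence, $\kappa\to0$ as the mesh tends to $0$. For a fixed partition, Lemma \ref{le:stable} applies to each of the three time integrals in the norm and gives
\[
\nn{g(X^n)-\widehat g(X^n)}\to\kappa.
\]

The process $I(\widehat g(x))$ is a finite Riemann sum. It is therefore defined for every $x\in\CC$ and every point of $\Omega'$, and it is continuous in $x$. With the notation $|x|_*=1\wedge\sup_t|x_t|$, Lemma \ref{le:stable} applies to $\Phi=|x-x_0-I(\widehat g(x))|_*$. Together with \eqref{Xn}, \eqref{doob} and \eqref{key2}, it yields
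\[
\widetilde\E\big|X-X_0-I(\widehat g(X))\big|_*=\lim_n\E'\big|I\big(c^n(X^n)-\widehat g(X^n)\big)\big|_*\le2(\varepsilon+\kappa).
\]
By \eqref{doob} and \eqref{key3}, also $\widetilde\E|I(\widehat g(X)-c(X))|_*\le2(\varepsilon+\kappa)$. Adding the two bounds,
\[
\widetilde\E\big|X-X_0-I(c(X))\big|_*\le4(\varepsilon+\kappa).
\]
Let the mesh tend to $0$, and then $\varepsilon$. This gives $X=X_0+I(c(X))$ a.s., which is (1). \qed

\end{document}
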